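\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
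\newcommand{\kl}{\mathrm{kl}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of the replica formula\\ for high-dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regression on autoregressive covariates is a basic model of high-dimensional data with temporal dependence. Tieplova, Lahiry and Barbier obtained a single-letter formula for its mutual information when the numbers of features and samples are proportional. Their proof uses adaptive interpolation and rests on the concentration of the free energy and of the overlaps. We give a short, self-contained proof that needs neither concentration result. The measurements are replaced one at a time by scalar Gaussian channels, and the lower bound comes from one dimension-free inequality between R\'enyi entropies of order slightly above one. The same argument covers finitely many and continuously distributed autoregressive coefficients, and it gives an explicit finite-size error.
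\end{abstract}

\section{Introduction}

In economics, genomics and neuroimaging one often regresses a response on many covariates that evolve in time. The rows of the design matrix are then dependent. A standard model for this situation is stochastic regression with vector autoregressive covariates, which Basu and Michailidis \cite{basu} analyzed for sparse signals.

When the signal is dense and its dimension is comparable to the sample size, consistent estimation is generally impossible, and one asks instead how much information the data carry about the signal. Tieplova, Lahiry and Barbier \cite{tlb} answered this question for independent AR(1) covariates. They showed that the normalized mutual information converges to the value predicted by the replica method. In this article we reprove their theorem, under the same hypotheses, by an elementary argument. Besides basic analysis and the chain rule for information, we use only three classical facts: the maximum entropy property of the Gaussian law, the I-MMSE relation and the Gaussian Poincar\'e inequality.

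\subsection{Setting}

Let $\bA_p={\rm diag}(\lambda_{1,p},\ldots,\lambda_{p,p})$, with all $\lambda_{j,p}$ in a fixed interval $[a,b]\subset(-1,1)$. The covariates form the stationary solution of
\begin{equation}
\bx_{\mu+1}=\bA_p\bx_\mu+\boldsymbol{\xi}_\mu,\qquad \mu\in\mathbb{Z},
\end{equation}
with independent innovations $\boldsymbol{\xi}_\mu\sim\mathcal{N}(0,\bI_p)$. Let $\bPhi$ be the $N\times p$ matrix with rows $\bx_1,\ldots,\bx_N$. One observes $\bPhi$ and
\begin{equation}
\Y=p^{-1/2}\bPhi\bbeta_0+\sigma\Z,\qquad \Z\sim\mathcal{N}(0,\bI_N),\quad\sigma>0,
\end{equation}
where $\bPhi$, $\bbeta_0$ and $\Z$ are independent. The entries of $\bbeta_0$ are i.i.d., and their law $P_0$ has support in $[-S,S]$ and second moment $\rho$. We study
\begin{equation}
i_p:=\frac1p I(\bbeta_0;\Y\mid\bPhi)\qquad\text{as }p\to\infty,\quad N/p\to c\in(0,\infty).
\end{equation}
Following \cite{tlb}, we distinguish two cases, of which the second contains the first.

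\textit{Block case.} The matrix $\bA_p$ has $k$ distinct eigenvalues $\lambda_1,\ldots,\lambda_k\in(-1,1)$ that do not depend on $p$. The fraction of diagonal entries equal to $\lambda_i$ tends to $l_i>0$.

\textit{General case.} The empirical distribution $\eta_p$ of $\lambda_{1,p},\ldots,\lambda_{p,p}$ converges weakly to a measure $\eta$. On $[a,b]$ this is the same as the Wasserstein-2 convergence assumed in \cite{tlb}.

\subsection{Related literature}

For i.i.d. designs the formula was predicted by Tanaka \cite{tanaka} and by Guo and Verd\'u \cite{guoverdu}. Korada and Macris \cite{korada} proved the upper bound for binary signals by interpolation. Matching lower bounds were first obtained under conditions on the fixed points of the replica equations, through spatial coupling \cite{bmdk} and through the analysis of information increments \cite{rp}. Adaptive interpolation \cite{bm} removed these conditions \cite{glm} and was extended to a class of rotationally invariant designs \cite{bmmk}. The Hamilton--Jacobi approach \cite{mourrat,chenxia} is another route for i.i.d. designs, and it too requires concentration of the free energy. For the time series model, Lahiry and Tieplova \cite{lt} recently treated the Gaussian prior by resolvent methods, and \cite{cakmak} studies the replica prediction in a related multiuser model. For a general compactly supported prior, the only proof we know is that of \cite{tlb}.

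That proof differentiates an interpolating free energy by Gaussian integration by parts. The remainder is controlled by the concentration of $k$ overlaps under a $2k$-dimensional perturbation. This step uses fluctuation estimates imported from \cite{bm,glm} and a three-stage proof that the free energy concentrates. The interpolation path solves a system of differential equations, whose flow must be shown not to contract volume. Finally, the endpoint is evaluated through joint spectral asymptotics of Toeplitz matrices. None of these steps occurs below. Their place is taken mainly by Lemma~\ref{lem:row}, which holds for \emph{every} bounded random vector. We therefore never have to prove anything about the structure of the posterior.

Several of our ideas have antecedents. Adding one measurement at a time, and comparing the gain with $\frac12\ln(1+\mmse)$, is the starting point of Reeves and Pfister \cite{rp}. The first half of the proof of Lemma~\ref{lem:row} is a version of Sudakov's theorem on typical projections \cite{sudakov}. See \cite{bobkov} for its treatment by functional inequalities and \cite{reeves} for entropic versions aimed at linear estimation. Real moments of the partition function underlie the replica method, and were studied rigorously for spin glasses by Talagrand \cite{talagrand}. Letting the strength of the side channel depend on the current model is the principle of \cite{bm}. A discrete form of it, combined with Ghirlanda--Guerra identities, is used for single-layer networks in \cite{camilli}. Lastly, Lemma~\ref{lem:rec} can be read as an upwind scheme for a Hamilton--Jacobi equation of the kind considered in \cite{mourrat}, and we solve it by the usual controlled Markov chain \cite{kushner}. What we believe to be new is the R\'enyi comparison of Lemma~\ref{lem:row} and its use in place of both concentration arguments.

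\subsection{Notations and outline of the paper}

Vectors and matrices are set in bold, $\|\cdot\|$ is the Euclidean or operator norm, and $\mathbf{1}$ is the all-ones vector. The letters $Z,\Z,\bg$ stand for standard Gaussian variables or vectors of the appropriate dimension, independent of everything else. We write $\varphi$ for the standard Gaussian density in any dimension, and $\varphi_t$ for the density of $\mathcal{N}(0,t)$ on $\mathbb{R}$. We put $\mmse(\bU\mid\cD):=\ex\|\bU-\ex[\bU\mid\cD]\|^2$ and
\[
\psi(r):=I(\beta;\sqrt r\beta+Z),\qquad\beta\sim P_0.
\]
By the I-MMSE relation, $0\le\psi'\le\rho/2$. Constants $C$ depend only on the fixed parameters of the statement being proved, and may vary between occurrences.

Section~\ref{sec:main} states the results. Section~\ref{sec:finite} proves a finite-size formula for designs with independent entries, and Section~\ref{sec:limit} deduces the replica formula from it. The three classical facts are stated in the Appendix as (F1)--(F3).

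\section{Main results}\label{sec:main}

\subsection{Mutual information}

Let $\delta(\theta,\lambda):=(1-2\lambda\cos\theta+\lambda^2)^{-1}$. In the block case the replica symmetric potential is
\begin{equation}
i_{\rm RS}(\mathbf{r}_1,\mathbf{r}_2):=\frac{c}{2\pi}\int_0^\pi\ln\Big(1+\frac1{\sigma^2}\sum_{i=1}^kl_i\,\delta(\theta,\lambda_i)\,r_{2,i}\Big)d\theta-\frac12\sum_{i=1}^kl_ir_{1,i}r_{2,i}+\sum_{i=1}^kl_i\psi(r_{1,i}).
\end{equation}
The following is the main theorem of \cite{tlb}.

\begin{theorem}[Replica formula, block case]\label{th:block}
In the block case, for every compactly supported prior $P_0$,
\[
\lim_{p\to\infty}i_p=\inf_{\mathbf{r}_1\in[0,\infty)^k}\ \sup_{\mathbf{r}_2\in[0,\rho]^k}i_{\rm RS}(\mathbf{r}_1,\mathbf{r}_2).
\]
\end{theorem}

\paragraph{General $\bA_p$}
Set $\kappa:=\sigma^{-2}(1-\max(|a|,|b|))^{-2}$, so that $0<\sigma^{-2}\delta\le\kappa$, and fix any $\bar r\in[c\kappa,\infty]$. Let $\cC_1$ and $\cC_2$ consist of the nonnegative Lipschitz functions on $[a,b]$ that are bounded by $\bar r$ and by $\rho$, respectively. With $d\omega:=\frac c\pi d\theta$ on $[0,\pi]$, define
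\begin{equation}\label{eq:irs}
i_{\rm RS}[r_1,r_2]:=\frac12\int\ln(1+v_{r_2})\,d\omega-\frac12\int r_1r_2\,d\eta+\int\psi(r_1)\,d\eta,
\qquad v_{r_2}(\theta):=\frac1{\sigma^2}\int\delta(\theta,\lambda)r_2(\lambda)\,d\eta(\lambda).
\end{equation}

\begin{theorem}[Replica formula, general case]\label{th:gen}
In the general case, for every compactly supported prior $P_0$,
\[
\lim_{p\to\infty}i_p=\inf_{r_1\in\cC_1}\ \sup_{r_2\in\cC_2}i_{\rm RS}[r_1,r_2].
\]
\end{theorem}

In \cite{tlb} this is derived from Theorem~\ref{th:block}, for $a\ge0$, by a further approximation argument. Here the two theorems are proved together.

\subsection{Designs with independent entries}

The function $\kl(\gamma):=\frac12(\gamma-1-\ln\gamma)$ describes the tangent lines of the logarithm. For $v\ge0$ and $\gamma\in(0,1]$,
\begin{equation}\label{eq:tangent}
\tfrac12\ln(1+v)\le\tfrac12\gamma v+\kl(\gamma),\qquad\text{with equality when }\gamma=\frac1{1+v}.
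\end{equation}
Both replica formulas follow from the next result. It says that a measurement can be exchanged for scalar channels of relative strength $\gamma$, at the price $\kl(\gamma)$.

\begin{theorem}[Finite-size formula]\label{th:finite}
Let $p\ge2$ and $N\le\bar cp$. Let $\bB$ be an $N\times p$ matrix, independent of $\bbeta_0$, with independent entries $B_{\mu j}\sim\mathcal{N}(0,d_{\mu j})$, where $0\le d_{\mu j}\le\kappa/p$. For $\bgamma\in(0,1]^N$ put
\begin{equation}
\cJ(\bgamma):=\sum_{j=1}^p\psi\Big(\sum_{\mu=1}^N\gamma_\mu d_{\mu j}\Big)+\sum_{\mu=1}^N\kl(\gamma_\mu).
\end{equation}
There is a constant $C=C(S,\kappa,\bar c)$ such that
\[
-Cp^{5/6}\ln p\ \le\ I(\bbeta_0;\bB\bbeta_0+\Z\mid\bB)-\inf_{\bgamma\in(0,1]^N}\cJ(\bgamma)\ \le\ Cp^{1/2}.
\]
\end{theorem}

\paragraph{Special case}
When $d_{\mu j}=1/(\sigma^2p)$, convexity of $\kl$ allows us to take all the $\gamma_\mu$ equal. The limit is then $\inf_\gamma\{\psi(c\gamma/\sigma^2)+c\,\kl(\gamma)\}$. This is the formula of \cite{tanaka,guoverdu}, in which $\gamma$ is the multiuser efficiency.

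\section{Proofs}

\subsection{Proof of Theorem~\ref{th:finite}: replacing measurements by scalar channels}\label{sec:finite}

Let $\bd_\mu:=(d_{\mu j})_{j\le p}$ and $\bW_\mu:=(\sqrt{d_{\mu j}}\,\beta_{0,j})_{j\le p}$. Then $\|\bW_\mu\|\le K:=S\sqrt\kappa$, and we may write $(\bB\bbeta_0)_\mu=\bg_\mu\cdot\bW_\mu$ with independent standard Gaussian vectors $\bg_\mu$. For $0\le\mu\le N$ and $\bh\in[0,\infty)^p$, define
\begin{equation}
\bU_{\mu,\bh}:=\big(\bg_1\cdot\bW_1,\ldots,\bg_\mu\cdot\bW_\mu,\ \sqrt{h_1}\beta_{0,1},\ldots,\sqrt{h_p}\beta_{0,p}\big),\qquad
\cD_{\mu,\bh}:=(\bg_1,\ldots,\bg_\mu,\ \bU_{\mu,\bh}+\Z).
\end{equation}
The data $\cD_{\mu,\bh}$ consist of the first $\mu$ measurements and one scalar channel per coordinate. Put $I_\mu(\bh):=I(\bbeta_0;\cD_{\mu,\bh})$. We want to compute $I_N(\mathbf{0})$, and we know that $I_0(\bh)=\sum_j\psi(h_j)$. The proof compares two ways of enlarging $\cD_{\mu-1,\bh}$.
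\begin{itemize}
\item[(A)] Appending $(\bg_\mu,\ \bg_\mu\cdot\bW_\mu+Z')$ gives $\cD_{\mu,\bh}$.
\item[(B)] Appending $\sqrt t\,\bW_\mu+\Z'$ is equivalent to observing $\cD_{\mu-1,\bh+t\bd_\mu}$. Indeed, $p$ deterministic plane rotations map $(\bU_{\mu-1,\bh},\sqrt t\,\bW_\mu)$ to $(\bU_{\mu-1,\bh+t\bd_\mu},\mathbf{0})$, and they preserve the law of the noise.
\end{itemize}

\paragraph{Step 1} The upper bound follows by comparing the information gained in (A) and in (B).

\begin{lemma}[Upper bound]\label{lem:upper}
For every $\bgamma\in(0,1]^N$ we have $I_N(\mathbf{0})\le\cJ(\bgamma)+C\sqrt p$.
\end{lemma}

\begin{proof}
Fix $\mu\ge1$ and let $v(\bh):=\mmse(\bW_\mu\mid\cD_{\mu-1,\bh})\in[0,K^2]$. This is nonincreasing in each $h_j$, since a weaker channel can be simulated from a stronger one. In (A), apply the maximum entropy bound (F1) with the predictor $\bg_\mu\cdot\ex[\bW_\mu\mid\cD_{\mu-1,\bh}]$, and then \eqref{eq:tangent}. In (B), apply the I-MMSE relation (F2). We obtain
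\begin{align*}
I_\mu(\bh)-I_{\mu-1}(\bh)&\le\tfrac12\ln(1+v(\bh))\le\tfrac12\gamma_\mu v(\bh)+\kl(\gamma_\mu),\\
I_{\mu-1}(\bh+\gamma_\mu\bd_\mu)-I_{\mu-1}(\bh)&=\tfrac12\int_0^{\gamma_\mu}v(\bh+t\bd_\mu)\,dt\ge\tfrac12\gamma_\mu v\big(\bh+\tfrac\kappa p\mathbf{1}\big).
\end{align*}
The two values of $v$ are close on average, because the following integral telescopes:
\[
\int_0^{1/\sqrt p}\Big[v(\bh+u\mathbf{1})-v\big(\bh+(u+\tfrac\kappa p)\mathbf{1}\big)\Big]du\le\int_0^{\kappa/p}v(\bh+u\mathbf{1})\,du\le\frac{\kappa K^2}p.
\]
Hence the averages $\bar I_\mu(\bh):=\sqrt p\int_0^{1/\sqrt p}I_\mu(\bh+u\mathbf{1})\,du$ satisfy
\[
\bar I_\mu(\bh)\le\bar I_{\mu-1}(\bh+\gamma_\mu\bd_\mu)+\kl(\gamma_\mu)+C/\sqrt p.
\]
Iterate this from $\mu=N$ and $\bh=\mathbf{0}$. The claim follows since $I_N(\mathbf{0})\le\bar I_N(\mathbf{0})$ and $\bar I_0\le I_0+\rho\sqrt p/2$.
\end{proof}

\paragraph{Step 2} The maximum entropy bound cannot simply be reversed. The posterior variance might be carried by a few directions, or it might fluctuate. We deal with the first problem by using a strong channel in (B): a few directions then contribute only logarithmically to the information. We deal with the second by using a R\'enyi entropy, which gives more weight to small variances.

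From now on fix
\begin{equation}\label{eq:param}
\epsilon\in(0,1],\qquad s:=4/\epsilon,\qquad\alpha:=\epsilon^{1/4}\ln s.
\end{equation}
For a random vector $\bU\in\mathbb{R}^n$, let $f_{\bU}(\mathbf{y}):=\ex\varphi(\mathbf{y}-\bU)$ be the density of $\bU+\Z$, and set
\begin{equation}
\Xi(\bU):=\frac{\int f_{\bU}^{1+\epsilon}}{\int\varphi^{1+\epsilon}},\qquad\text{where}\quad\int\varphi^{1+\epsilon}=(2\pi)^{-n\epsilon/2}(1+\epsilon)^{-n/2}.
\end{equation}
Thus $-\epsilon^{-1}\ln\Xi(\bU)$ is the difference between the R\'enyi entropies of order $1+\epsilon$ of $\bU+\Z$ and of $\Z$. Jensen's inequality gives $0<\Xi(\bU)\le1=\Xi(\mathbf{0})$. Moreover, $\Xi$ is invariant under rotations and multiplicative over independent blocks of coordinates. Whenever $\bU$ involves design vectors $\bg$ or $\bg_\mu$, these are held fixed in computing $\Xi(\bU)$.

Define $\chi:(0,1]\to(0,1]$ by
\begin{equation}
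\chi(e^{-2t}):=(1+t)^{-\epsilon/2},\qquad t\ge0.
\end{equation}
This function is increasing and concave, because $\chi'(e^{-2t})=\frac\epsilon4e^{2t}(1+t)^{-1-\epsilon/2}$ is positive and increasing in $t$.

\begin{lemma}[One measurement against one strong channel]\label{lem:row}
For every random vector $\bW\in\mathbb{R}^p$ with $\|\bW\|\le K$,
\[
\ex_{\bg}\,\Xi(\bg\cdot\bW)\le e^{C\epsilon\alpha}\,\chi\big(\Xi(\sqrt s\,\bW)\big),
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $\tau:=\epsilon^{3/4}$, and let $\bP$ be the orthogonal projection onto the span of the eigenvectors of $\ex[\bW\bW^\intercal]$ with eigenvalue at most $\tau$. The trace of this matrix is at most $K^2$, so $\bP^\perp:=\bI_p-\bP$ has rank $m\le K^2/\tau$. We estimate both sides of the inequality in terms of
\[
V:=\|\bP\bW\|^2\qquad\text{and}\qquad w:=\ex e^{-2V}\in[e^{-2K^2},1].
\]

\emph{The measurement.} For $y\in\mathbb{R}$ let $q:=\ex_{\bW}\varphi(y-\bg\cdot\bW)$. Averaging over $\bP\bg$ gives
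\[
\bar q:=\ex[q\mid\bP^\perp\bg]=\ex_{\bW}\,\varphi_{1+V}(y-\bg\cdot\bP^\perp\bW).
\]
By Jensen's inequality, first for $x^{1+\epsilon}$ and then for $\chi$,
\begin{equation}\label{eq:qbar}
\frac{\int\bar q^{1+\epsilon}dy}{\int\varphi^{1+\epsilon}}\le\ex(1+V)^{-\epsilon/2}=\ex\chi(e^{-2V})\le\chi(w).
\end{equation}
Next we compare $q$ with $\bar q$. For a unit vector $\mathbf{u}$ in the range of $\bP$, the Cauchy--Schwarz inequality and the bound $(\varphi')^2\le\varphi$ give
\[
(\mathbf{u}\cdot\nabla_{\bg}q)^2\le\ex(\mathbf{u}\cdot\bW)^2\ \ex_{\bW}\big[\varphi'(y-\bg\cdot\bW)^2\big]\le\tau q.
\]
So $\|\bP\nabla_{\bg}q\|^2\le\tau q$, and the Poincar\'e inequality (F3) in the variable $\bP\bg$ yields $\Var(q\mid\bP^\perp\bg)\le\tau\bar q$. Multiply the tangent inequality $q^\epsilon\le\bar q^\epsilon+\epsilon\bar q^{\epsilon-1}(q-\bar q)$ by $q$ and average over $\bP\bg$. This gives
\[
\ex[q^{1+\epsilon}\mid\bP^\perp\bg]\le\bar q^{1+\epsilon}+\epsilon\tau\bar q^\epsilon.
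\]
We have $\ex_{\bg}\bar q=\ex\varphi_{1+\|\bW\|^2}(y)\le e^{-y^2/(2+2K^2)}$, and therefore $\int\ex_{\bg}[\bar q^\epsilon]\,dy\le\int(\ex_{\bg}\bar q)^\epsilon dy\le C/\sqrt\epsilon$. Combining this with \eqref{eq:qbar} and $\int\varphi^{1+\epsilon}\ge1/4$, we get
\begin{equation}\label{eq:rowbound}
\ex_{\bg}\,\Xi(\bg\cdot\bW)\le\chi(w)+C\tau\sqrt\epsilon\le e^{C\epsilon\alpha}\chi(w).
\end{equation}
The last step uses $\tau\sqrt\epsilon\le\epsilon\alpha$ and $\chi(w)\ge(1+K^2)^{-1/2}$.

\emph{The strong channel.} Let $\tilde\varphi$ be the density of $\mathcal{N}(0,\bP+s\bP^\perp)$. Since $s\ge1$, we have $\int\tilde\varphi^{1+\epsilon}\le\int\varphi^{1+\epsilon}$. H\"older's inequality then gives
\[
\ex\,\tilde\varphi(\sqrt s\,\bW+\Z)^\epsilon=\int f_{\sqrt s\bW}\,\tilde\varphi^\epsilon\le\Xi(\sqrt s\,\bW)^{\frac1{1+\epsilon}}\int\varphi^{1+\epsilon}.
\]
In one dimension, for $t\ge1$ and $u\in\mathbb{R}$,
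\[
\ex\,\varphi_t(u+Z)^\epsilon=(2\pi t)^{-\epsilon/2}(1+\epsilon/t)^{-1/2}e^{-\frac{\epsilon u^2}{2(t+\epsilon)}}\ge t^{-\epsilon/2}e^{-\frac{\epsilon u^2}{2t}}\int\varphi^{1+\epsilon}.
\]
Given $\bW$, apply this to each coordinate in an eigenbasis of $\bP$, with $t=1$ on the range of $\bP$ and $t=s$ on the range of $\bP^\perp$. As $\epsilon s/2=2$, the result is
\[
\Xi(\sqrt s\,\bW)^{\frac1{1+\epsilon}}\ge s^{-m\epsilon/2}\,\ex\, e^{-2V-\frac\epsilon2\|\bP^\perp\bW\|^2}\ge s^{-m\epsilon/2}e^{-\epsilon K^2/2}\,w.
\]
Since $m\epsilon\ln s\le K^2\alpha$, $|\ln w|\le2K^2$ and $\epsilon\le\alpha$, it follows that
\begin{equation}\label{eq:sidebound}
\ln w\le\ln\Xi(\sqrt s\,\bW)+C\alpha.
\end{equation}

Finally, $x\mapsto\ln\chi(e^x)=-\frac\epsilon2\ln(1-\frac x2)$ is increasing and $\frac\epsilon4$-Lipschitz on $(-\infty,0]$. So \eqref{eq:sidebound} implies $\chi(w)\le e^{C\epsilon\alpha}\chi(\Xi(\sqrt s\,\bW))$, which we insert in \eqref{eq:rowbound}.
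\end{proof}

\paragraph{Step 3} We now apply Lemma~\ref{lem:row} to the posterior. The R\'enyi counterpart of $I_\mu(\bh)$, and its increment under a strong channel, are the deterministic quantities
\begin{equation}
F_\mu(\bh):=-\frac1\epsilon\ln\ex_{\bg_1,\ldots,\bg_\mu}\Xi(\bU_{\mu,\bh}),\qquad
\Delta_\mu(\bh):=F_{\mu-1}(\bh+s\bd_\mu)-F_{\mu-1}(\bh).
\end{equation}

\begin{lemma}[Recursion]\label{lem:rec}
For $1\le\mu\le N$ and all $\bh\in[0,\infty)^p$, we have $\Delta_\mu(\bh)\ge0$ and
\begin{equation}\label{eq:rec}
F_\mu(\bh)\ge F_{\mu-1}(\bh)+\frac12\ln\Big(1+\frac{2\Delta_\mu(\bh)}s\Big)-C\alpha.
\end{equation}
At the two ends,
\begin{equation}\label{eq:ends}
I_N(\mathbf{0})\ge F_N(\mathbf{0})-C\epsilon p,\qquad F_0(\bh)\ge\sum_{j=1}^p\big[\psi(h_j)-C\epsilon(1+h_j^2)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $f(\mathbf{y})$ be the density of $\bU_{\mu-1,\bh}+\Z$ given $\bg_1,\ldots,\bg_{\mu-1}$. Let $\mathbb{Q}$ be the probability measure on values of $\cD_{\mu-1,\bh}$ that is proportional to $f(\mathbf{y})^{1+\epsilon}d\mathbf{y}\;\mathbb{P}(d\bg_1\cdots d\bg_{\mu-1})$. Write $\Xi_{\rm post}$ for $\Xi$ computed under the posterior law of $\bbeta_0$ given such a value. When an observation $\mathbf{y}'$ is appended, the joint density factorizes as $f(\mathbf{y})f(\mathbf{y}'\mid\mathbf{y})$. Raising this to the power $1+\epsilon$ and integrating, we find in cases (A) and (B) that
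\[
e^{-\epsilon[F_\mu(\bh)-F_{\mu-1}(\bh)]}=\ex_{\mathbb{Q}}\,\ex_{\bg}\,\Xi_{\rm post}(\bg\cdot\bW_\mu),\qquad
e^{-\epsilon\Delta_\mu(\bh)}=\ex_{\mathbb{Q}}\,\Xi_{\rm post}(\sqrt s\,\bW_\mu)\le1.
\]
The bound $\|\bW_\mu\|\le K$ holds under every posterior. By Lemma~\ref{lem:row} and the concavity of $\chi$, the first expression is therefore at most
\[
e^{C\epsilon\alpha}\chi\big(e^{-\epsilon\Delta_\mu(\bh)}\big)=e^{C\epsilon\alpha}\big(1+\tfrac\epsilon2\Delta_\mu(\bh)\big)^{-\epsilon/2}.
\]
Since $\epsilon/2=2/s$, this is \eqref{eq:rec}.

For \eqref{eq:ends}, take a bounded random vector $\bU\in\mathbb{R}^n$ and let $L:=-\ln\big((2\pi)^{n/2}f_{\bU}(\bU+\Z)\big)\ge0$. Directly from the definitions,
\[
\Xi(\bU)=(1+\epsilon)^{n/2}\,\ex e^{-\epsilon L},\qquad\ex L=I(\bU;\bU+\Z)+\frac n2.
\]
First let $\bU=\bU_{N,\mathbf{0}}$ and average also over the design. Jensen's inequality and $\ln(1+\epsilon)\ge\epsilon-\epsilon^2/2$ give $F_N(\mathbf{0})\le I_N(\mathbf{0})+(N+p)\epsilon/4$. Next let $\bU=\sqrt h\beta$ be scalar, with $\beta\sim P_0$. Then $L\le\frac12(|Z|+2S\sqrt h)^2$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
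\[
\ln\Xi(\sqrt h\beta)\le\frac\epsilon2-\epsilon\,\ex L+\frac{\epsilon^2}2\ex L^2\le-\epsilon\psi(h)+C\epsilon^2(1+h^2).
\]
The entries of $\bbeta_0$ are independent, so $F_0(\bh)=-\epsilon^{-1}\sum_j\ln\Xi(\sqrt{h_j}\beta)$, and the second bound follows.
\end{proof}

\paragraph{Step 4} It remains to solve the recursion.

\begin{lemma}[Lower bound]\label{lem:lower}
We have $I_N(\mathbf{0})\ge\inf_{\bgamma}\cJ(\bgamma)-Cp^{5/6}\ln p$.
\end{lemma}

\begin{proof}
Take $\epsilon=p^{-2/3}$. With $\gamma:=(1+2\Delta_\mu(\bh)/s)^{-1}\in(0,1]$, the equality case of \eqref{eq:tangent} turns \eqref{eq:rec} into
\begin{equation}\label{eq:convex}
F_\mu(\bh)\ge\Big(1-\frac\gamma s\Big)F_{\mu-1}(\bh)+\frac\gamma sF_{\mu-1}(\bh+s\bd_\mu)+\kl(\gamma)-C\alpha.
\end{equation}
We read the convex combination as one step of a Markov chain, started at $\bh^N:=\mathbf{0}$. For $\mu=N,\ldots,1$, let $\gamma_\mu$ be the above value of $\gamma$ at $\bh=\bh^\mu$. Draw $\zeta_\mu=s$ with probability $\gamma_\mu/s$ and $\zeta_\mu=0$ otherwise, and set $\bh^{\mu-1}:=\bh^\mu+\zeta_\mu\bd_\mu$. Taking expectations in \eqref{eq:convex} along the chain and summing over $\mu$, we obtain
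\begin{equation}\label{eq:chain}
F_N(\mathbf{0})\ge\ex\Big[F_0(\bh^0)+\sum_{\mu=1}^N\kl(\gamma_\mu)\Big]-CN\alpha.
\end{equation}
Let $r_j:=\sum_\mu\gamma_\mu d_{\mu j}\le\bar c\kappa$. Then $h^0_j-r_j=\sum_\mu(\zeta_\mu-\gamma_\mu)d_{\mu j}$, and the $\zeta_\mu-\gamma_\mu$ are martingale differences with variance at most $s$. Hence
\[
\ex(h_j^0-r_j)^2\le Ns\kappa^2/p^2\le Cp^{-1/3}.
\]
In particular $\ex(h_j^0)^2\le C$, and $\ex\psi(h_j^0)\ge\ex\psi(r_j)-Cp^{-1/6}$ because $\psi$ is Lipschitz. Now \eqref{eq:ends} and \eqref{eq:chain} give
\[
I_N(\mathbf{0})\ge\ex\cJ(\bgamma)-Cp\,(\epsilon+p^{-1/6}+\alpha).
\]
This proves the lemma, since $\ex\cJ(\bgamma)\ge\inf\cJ$ and $\alpha=p^{-1/6}\ln(4p^{2/3})$.
\end{proof}

Lemmas~\ref{lem:upper} and \ref{lem:lower} together prove Theorem~\ref{th:finite}.

\subsection{Proof of Theorems~\ref{th:block} and \ref{th:gen}: the autoregressive design}\label{sec:limit}

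\paragraph{Step 1} Up to a boundary term, the discrete sine transform makes the entries of $\bPhi$ independent. Let $\theta_\mu:=\pi\mu/(N+1)$.

\begin{lemma}[Reduction to independent entries]\label{lem:sine}
Let $\bB$ be as in Theorem~\ref{th:finite}, with $d_{\mu j}=\delta(\theta_\mu,\lambda_{j,p})/(\sigma^2p)$. Then
\[
\big|p\,i_p-I(\bbeta_0;\bB\bbeta_0+\Z\mid\bB)\big|\le C\sqrt p.
\]
\end{lemma}

\begin{proof}
Let $\mathbf{T}$ be the $N\times N$ matrix with $T_{\mu\nu}=1$ if $|\mu-\nu|=1$ and $T_{\mu\nu}=0$ otherwise. The orthogonal matrix $\mathbf{O}$ with entries $O_{\mu\nu}=\sqrt{2/(N+1)}\sin(\nu\theta_\mu)$ satisfies $\mathbf{O}\mathbf{T}\mathbf{O}^\intercal={\rm diag}(2\cos\theta_\mu)$. Hence, for every $\lambda\in[a,b]$, the matrix $\mathbf{M}_\lambda:=(1+\lambda^2)\bI_N-\lambda\mathbf{T}$ satisfies $\mathbf{O}\mathbf{M}_\lambda^{-1}\mathbf{O}^\intercal={\rm diag}(\delta(\theta_\mu,\lambda))$.

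Consider one coordinate $(x_\mu)_{\mu\in\mathbb{Z}}$ of the covariate process, with coefficient $\lambda$. Given $x_0$ and $x_{N+1}$, the corresponding column $(x_1,\ldots,x_N)^\intercal$ of $\bPhi$ has density proportional to $\exp\{-\frac12\sum_{\mu=0}^N(x_{\mu+1}-\lambda x_\mu)^2\}$. Completing the square shows that this column equals
\[
\bx^\circ+\lambda\mathbf{M}_\lambda^{-1}(x_0\mathbf{e}_1+x_{N+1}\mathbf{e}_N),\qquad\bx^\circ\sim\mathcal{N}(0,\mathbf{M}_\lambda^{-1}),
\]
where $\mathbf{e}_1,\mathbf{e}_N$ are standard basis vectors. The second term is centered and its expected squared norm is at most $C$, because $\|\mathbf{M}_\lambda^{-1}\|\le(1-|\lambda|)^{-2}$ and $\ex x_\mu^2=(1-\lambda^2)^{-1}$. Different columns are independent. Therefore
\[
\sigma^{-1}\mathbf{O}\Y=(\bB+\bR)\bbeta_0+\mathbf{O}\Z,\qquad\ex\|\bR\bbeta_0\|^2\le C,
\]
where $\bB$ has the stated law, $\bB+\bR=\sigma^{-1}p^{-1/2}\mathbf{O}\bPhi$, and $(\bB,\bR)$ is independent of $(\bbeta_0,\Z)$.

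To remove $\bR$, let $\bU,\bU'\in\mathbb{R}^N$ be square integrable functions of $\bbeta_0$. For $t\in(0,1)$, split the noise as $\Z=\sqrt{1-t}\,\Z_1+\sqrt t\,\Z_2$. Then
\begin{align}
I(\bbeta_0;\bU+\Z)&\le I(\bbeta_0;\bU'+\sqrt{1-t}\,\Z_1)+I(\bbeta_0;\bU-\bU'+\sqrt t\,\Z_2)\nonumber\\
&\le I(\bbeta_0;\bU'+\Z)-\frac N2\ln(1-t)+\frac{\ex\|\bU-\bU'\|^2}{2t}.\label{eq:cont}
\end{align}
The first line holds because the two observations on the right add up to $\bU+\Z$ and are independent given $\bbeta_0$. The second line uses (F2), and the fact that adding $\sqrt t\,\Z_2$ to $\bU'+\sqrt{1-t}\,\Z_1$ increases its entropy. Apply \eqref{eq:cont} conditionally on $(\bB,\bR)$ to the vectors $\bB\bbeta_0$ and $(\bB+\bR)\bbeta_0$, in both orders, with $t=p^{-1/2}$. Averaging over $(\bB,\bR)$ gives the lemma.
\end{proof}

\paragraph{Step 2} We rewrite the infimum of $\cJ$ as an inf-sup. In this step $\eta$ is any probability measure on $[a,b]$, $\omega$ is any finite measure on $[0,\pi]$, and $i_{\rm RS}$ is defined from them by \eqref{eq:irs}. For measurable $\gamma:[0,\pi]\to(0,1]$ put
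\[
r_\gamma(\lambda):=\frac1{\sigma^2}\int\delta(\theta,\lambda)\gamma(\theta)\,d\omega(\theta),\qquad
J_{\eta,\omega}[\gamma]:=\int\psi(r_\gamma)\,d\eta+\int\kl(\gamma)\,d\omega.
\]
Let $\cG$ be the set of functions $\gamma:[0,\pi]\to[(1+\kappa\rho)^{-1},1]$ with Lipschitz constant at most $\rho\sigma^{-2}\max|\partial_\theta\delta|$, the maximum being over $[0,\pi]\times[a,b]$. This set does not depend on $\eta$ or $\omega$.

\begin{lemma}[Duality]\label{lem:dual}
Let $\cC$ be any class of bounded measurable functions $[a,b]\to[0,\infty)$ that contains every $r_\gamma$. Then
\[
\inf_\gamma J_{\eta,\omega}[\gamma]=\inf_{\gamma\in\cG}J_{\eta,\omega}[\gamma]=\inf_{r_1\in\cC}\ \sup_{r_2\in\cC_2}i_{\rm RS}[r_1,r_2].
\]
\end{lemma}

\begin{proof}
For measurable $r_2$ with values in $[0,\rho]$, Fubini's theorem gives $\int\gamma v_{r_2}d\omega=\int r_\gamma r_2\,d\eta$. So by \eqref{eq:tangent},
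\begin{equation}\label{eq:weak}
i_{\rm RS}[r_\gamma,r_2]\le J_{\eta,\omega}[\gamma],\qquad\text{with equality when }\gamma=\frac1{1+v_{r_2}}.
\end{equation}
Thus the third quantity in the lemma is at most the first, which is clearly at most the second.

Now fix $r_1\in\cC$. The functional $i_{\rm RS}[r_1,\cdot]$ is concave and continuous on the closed, bounded, convex set $\{0\le r_2\le\rho\}\subset L^2(\eta)$, which in the block case is just a cube. It therefore attains its maximum at some $r_2^*$. This maximum equals the supremum over the dense subset $\cC_2$. Let $\gamma:=1/(1+v_{r_2^*})$, which belongs to $\cG$. The gradient of $i_{\rm RS}[r_1,\cdot]$ at $r_2^*$ is $\frac12(r_\gamma-r_1)$. Let $r_2'$ equal $\rho$ where $r_\gamma>r_1$ and $0$ elsewhere. Using first $0\le\psi'\le\rho/2$ and then the optimality of $r_2^*$, we get
\[
\int[\psi(r_\gamma)-\psi(r_1)]\,d\eta\le\frac12\int(r_\gamma-r_1)\,r_2'\,d\eta\le\frac12\int(r_\gamma-r_1)\,r_2^*\,d\eta.
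\]
This says that $i_{\rm RS}[r_\gamma,r_2^*]\le i_{\rm RS}[r_1,r_2^*]$. By \eqref{eq:weak} the left side is $J_{\eta,\omega}[\gamma]$. Hence the second quantity is at most the third.
\end{proof}

\paragraph{Step 3} We pass to the limit. Let $\omega_p$ put mass $1/p$ at each of $\theta_1,\ldots,\theta_N$. For the variances of Lemma~\ref{lem:sine} we have $\cJ(\gamma(\theta_1),\ldots,\gamma(\theta_N))=p\,J_{\eta_p,\omega_p}[\gamma]$. Theorem~\ref{th:finite} and Lemmas~\ref{lem:sine} and \ref{lem:dual} then give
\begin{equation}
i_p=\inf_{\gamma\in\cG}J_{\eta_p,\omega_p}[\gamma]+O(p^{-1/6}\ln p).
\end{equation}
The measures $\eta_p$ and $\omega_p$ converge weakly to $\eta$ and to $d\omega=\frac c\pi d\theta$. For $\gamma\in\cG$ and $\lambda\in[a,b]$, the integrands $\delta(\cdot,\lambda)\gamma$, $\kl(\gamma)$ and $\psi(r_\gamma)$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, weak convergence is uniform over such families. Since $\psi$ is Lipschitz, it follows that $J_{\eta_p,\omega_p}\to J_{\eta,\omega}$ uniformly on $\cG$, and so
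\[
\lim_{p\to\infty}i_p=\inf_{\gamma\in\cG}J_{\eta,\omega}[\gamma].
\]
For the limiting measure $\omega$, every $r_\gamma$ is Lipschitz with values in $[0,c\kappa]$. Lemma~\ref{lem:dual} thus applies with $\cC=\cC_1$, which proves Theorem~\ref{th:gen}.

In the block case take $\bar r=\infty$. The measure $\eta$ has mass $l_i$ at $\lambda_i$, so $i_{\rm RS}[r_1,r_2]=i_{\rm RS}(\mathbf{r}_1,\mathbf{r}_2)$ with $r_{1,i}=r_1(\lambda_i)$ and $r_{2,i}=r_2(\lambda_i)$. By piecewise linear interpolation, these vectors range over all of $[0,\infty)^k$ and $[0,\rho]^k$. This proves Theorem~\ref{th:block}. \hfill$\square$

\begin{remark}
Both replica formulas extend to every prior with finite second moment. Truncate the signal entries, with mean-square error $t^2\le1/4$. By \eqref{eq:cont}, this changes $i_p$ by at most $Ct$. By the same inequality with $N=1$, it changes $\psi$ on $[0,c\kappa]$, and hence $\inf_\gamma J_{\eta,\omega}[\gamma]$, by at most $Ct$. These constants do not depend on the truncation level. Let $p\to\infty$ and then $t\to0$, and apply Lemma~\ref{lem:dual}, whose proof uses only $\rho<\infty$.
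\end{remark}

\appendices

\section{Three classical facts}

In (F1) and (F2), the input is square integrable, $\cD$ is arbitrary side information, and the noise is independent of both. The conditional forms follow by applying the usual ones given $\cD$ and averaging, with Jensen's inequality in (F1).

\medskip\noindent
\textbf{(F1) Maximum entropy} \cite{cover}. For a real random variable $U$ and any predictor $\hat U$ that is a function of $\cD$,
\[
I(U;U+Z\mid\cD)\le\tfrac12\ln\big(1+\ex(U-\hat U)^2\big).
\]

\noindent
\textbf{(F2) I-MMSE relation} \cite{gsv}. For a random vector $\bU$ and $t\ge0$,
\[
I(\bU;\sqrt t\,\bU+\Z\mid\cD)=\frac12\int_0^t\mmse(\bU\mid\sqrt u\,\bU+\Z,\ \cD)\,du\le\frac t2\,\ex\|\bU\|^2.
\]

\noindent
\textbf{(F3) Gaussian Poincar\'e inequality} \cite[Theorem 3.20]{blm}. For a standard Gaussian vector $\bg$ in any dimension and a bounded, continuously differentiable function $q$,
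\[
\Var\,q(\bg)\le\ex\|\nabla q(\bg)\|^2.
\]

\end{document}
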